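\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint,enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\one}{\mathbf 1}
\newcommand{\rexp}{p_{\textnormal{res}}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator*{\avg}{avg}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\title{Sets on which Fourier transforms have no Lebesgue points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a compact set is the non-Lebesgue set of the Fourier transform of a function in $\bigcap_{p>1}L^p(\R^d)$ exactly when it carries no nontrivial Fourier restriction theorem. This extends Bilz's example of full Hausdorff dimension and yields examples of optimal size for Hausdorff measures. For a single exponent $p$, we prove that the corresponding description of Borel subsets of non-Lebesgue sets is valid if and only if $p'$ is an even integer. We also solve a problem of Bulj and Kova\v{c}: an $L^p\to L^q$ restriction estimate with $p<q$ gives Lebesgue points almost everywhere for the Fourier transform of every $L^p$ function. The assumption $p<q$ cannot be dropped.
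\end{abstract}

\maketitle

\section{Introduction}

Bilz~\cite{Bil} constructed a function in $\bigcap_{p\in(1,\infty]}L^p(\R^d)$ whose Fourier transform has no Lebesgue points in a certain compact set of Hausdorff dimension $d$. Our first result determines all compact sets for which such a function exists.

\begin{theorem}\label{t:all}
For a nonempty compact set $E\subseteq\R^d$ the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item There is an $f\in\bigcap_{p\in(1,\infty]}L^p(\R^d)$ such that $\hat f$ has no Lebesgue points in $E$.
\item The set $E$ carries no nontrivial restriction theorem, that is, $\rexp(E)=1$.
\item No probability measure on $E$ has its Fourier transform in $\bigcup_{r<\infty}L^r(\R^d)$.
\end{enumerate}
If they hold, then $f$ can be chosen so that $\hat f$ is smooth outside $E$ and tends to $+\infty$ at every point of $E$.
\end{theorem}

Here $x$ is a \emph{Lebesgue point} of $g$ if $\fint_{B(x,t)}|g-c|\to0$ as $t\to0$ for some $c\in\mathbb C$, and the remaining points form the \emph{non-Lebesgue set}. A \emph{restriction estimate} for a Borel measure $\mu$ is an inequality
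\begin{equation}\label{e:res}
\|\hat f\|_{L^q(\mu)}\le C\|f\|_{L^p(\R^d)},\qquad f\in\mathcal S(\R^d),
\end{equation}
with $p\in[1,2]$ and $q\in[1,\infty]$. As in \cite{Bil}, $\rexp(E)$ is the supremum of those $p$ for which \eqref{e:res} holds with some $q$ and some $\mu$ such that $\mu(E)>0$.

The implication from (i) to (ii) is Bilz's; our contribution is the converse. Condition (iii) is often easy to check, and it leads to sets that are much larger than full dimension requires.

\begin{corollary}\label{c:gauge}
Let $h\colon(0,\infty)\to(0,\infty)$ be nondecreasing with $t^{-d}h(t)\to\infty$ as $t\to0$. There is an $f\in\bigcap_{p\in(1,\infty]}L^p(\R^d)$ such that the non-Lebesgue set of $\hat f$ is compact and is not $\sigma$-finite for the Hausdorff measure $\mathcal H^h$.
\end{corollary}

This is optimal, since $\mathcal H^h$ vanishes on compact Lebesgue null sets whenever $\liminf_{t\to0}t^{-d}h(t)<\infty$.

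\subsection{Lebesgue points at a fixed exponent}

Theorem~\ref{t:all} suggests that, for each $p\in(1,2]$, the following properties of a Borel set $E\subseteq\R^d$ should be equivalent:
\begin{itemize}
\item[$(\mathrm L_p)$] there is an $f\in L^p(\R^d)$ such that $\hat f$ has no Lebesgue points in $E$;
\item[$(\mathrm R_p)$] $\mu(E)=0$ whenever $\mu$ satisfies \eqref{e:res} with this $p$ and some $q$.
\end{itemize}
We decide this for every $p$. The answer depends on the conjugate exponent $p'$.

\begin{theorem}\label{t:fixed}
Let $p\in(1,2]$ and $d\ge1$.
\begin{enumerate}[label=(\alph*)]
\item If $p'$ is an even integer, then $(\mathrm L_p)$ and $(\mathrm R_p)$ are equivalent for every Borel set $E$. They hold if and only if $\mu(E)=0$ for every finite measure $\mu$ with $\hat\mu\in L^{p'}(\R^d)$.
\item If $p'$ is not an even integer, then there are a compact set $E\subseteq\R^d$, a probability measure on $E$ satisfying \eqref{e:res} with $q=p$, and an $f\in L^p(\R^d)$ such that $\hat f$ has no Lebesgue points in $E$.
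\end{enumerate}
\end{theorem}

\subsection{Restriction theorems and maximal functions}

M\"uller, Ricci and Wright~\cite{MRW} began the study of Lebesgue points of $\hat f$ with respect to singular measures. Kova\v{c}~\cite{Kov} showed that if \eqref{e:res} holds with $p<q<\infty$, then $\mu$-almost every point is a Lebesgue point of $\hat f$ for $f\in L^{2p/(p+1)}$. The conclusion for $f\in L^p$ was known in special cases, among them planar convex curves and, for $p\le4/3$, spheres; see Ramos~\cite{Ram1,Ram2} and Fraccaroli~\cite{Fra}.

Two questions about Kova\v{c}'s theorem are recorded in \cite[Section~1.1]{Bil}: whether $p<q$ is needed, and whether $L^{2p/(p+1)}$ can be replaced by $L^p$. The second is also posed as a problem by Bulj and Kova\v{c}~\cite{BK}. We answer it affirmatively. Let $M$ be the centered Hardy--Littlewood maximal operator and let $M_sg=(M|g|^s)^{1/s}$.

\begin{theorem}\label{t:max}
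Suppose that \eqref{e:res} holds with $1<p<2$ and $p<q<\infty$, and let $1\le s<p'$. Then
\[
\|M_s\hat f\|_{L^q(\mu)}\le C_{d,p,q,s}\,C\,\|f\|_{L^p(\R^d)}
\]
for every $f\in L^p(\R^d)$, and $\mu$-almost every point is a Lebesgue point of $\hat f$.
\end{theorem}

For this conclusion about Lebesgue points, Theorem~\ref{t:fixed} answers the first question: $p<q$ can be dropped precisely when $p'$ is even. At the other exponents only the endpoint is lost.

\begin{corollary}\label{c:below}
If $E$ is a Borel set and $1<p<\rexp(E)$, then $\hat f$ has a Lebesgue point in $E$ for every $f\in L^p(\R^d)$.
\end{corollary}

\subsection{Guide to the paper}

In Section~\ref{s:max} we prove Theorem~\ref{t:max} by dominating $M_s\hat f$ pointwise by a variation norm of partial Fourier integrals. Section~\ref{s:even} proves Theorems~\ref{t:fixed}(a) and~\ref{t:all} using the Hardy--Littlewood majorant property~\cite{HL}. The corollaries are derived in Section~\ref{s:cor}.

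Most of the work goes into Theorem~\ref{t:fixed}(b). Section~\ref{s:tree} contains the construction on compact groups and Section~\ref{s:transfer} moves it to $\R^d$. The model is the divergent rearranged Haar series of Olevski\u{\i} and Ul'yanov, see \cite{Ole}. The obstacle to imitating it is that a restriction estimate must also control products of the functions involved. We overcome this with a measure that has a unimodular extremizer $u$ for which multiplication by $u$ takes every extremizer far away from all extremizers. This is a strong form of the failure of the majorant property, which is due to Boas~\cite{Boa} for general exponents that are not even. As in Bachelis~\cite{Bac}, we amplify a small example by taking products.

\subsection{Further remarks}

\subsubsection*{Integrability of $\hat\mu$}
That $\hat\mu\in L^{2n}$ implies a restriction estimate is known; see Chen~\cite{Che} for more general results on convolution powers. Li~\cite{Li} recently showed that $\hat\mu\in L^{p'}$ is equivalent to \eqref{e:res} with $q=2$ for $1<p<2$ within a class of Moran measures. The capacity in Section~\ref{s:even} is a variant of the Fourier capacity of Maz'ya, see \cite{LV}.

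\subsubsection*{What remains open}
When $p'$ is not even, we do not know whether $(\mathrm R_p)$ implies $(\mathrm L_p)$, or even $(\mathrm L_{p+\epsilon})$ for all small $\epsilon>0$. Also, Theorem~\ref{t:fixed}(a) describes the Borel \emph{subsets} of non-Lebesgue sets. We do not determine which noncompact sets are equal to a non-Lebesgue set.

\subsection*{Notation}
We write $e(x)=e^{2\pi ix}$, $\T=\R/\Z$ and $\hat f(x)=\int f(\xi)e(-x\cdot\xi)\,d\xi$. Measures are positive unless stated otherwise. Constants implicit in $\lesssim$ depend only on the dimension $d$ and the exponents.

\section{Maximal functions and partial Fourier integrals}\label{s:max}

We first recall how a maximal inequality produces Lebesgue points.

\begin{lemma}\label{l:leb}
Let $p\in(1,2]$ and $q\in[1,\infty)$. If $\|M\hat f\|_{L^q(\mu)}\le C\|f\|_p$ for all $f\in L^p$, then for each such $f$, $\mu$-almost every point is a Lebesgue point of $\hat f$.
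\end{lemma}

\begin{proof}
Take $f_j\in\mathcal S$ with $\sum_j\|f-f_j\|_p<\infty$. For $\mu$-almost every $x$ we have $\epsilon_j:=M(\hat f-\hat f_j)(x)\to0$. Since $|\hat f_j(x)-\hat f_k(x)|\le\epsilon_j+\epsilon_k$, the numbers $\hat f_j(x)$ have a limit $c$, and $\limsup_{t\to0}\fint_{B(x,t)}|\hat f-c|\le\epsilon_j+|\hat f_j(x)-c|\to0$.
\end{proof}

Assume the hypotheses of Theorem~\ref{t:max}. By H\"older's inequality we may take $s\ge2$, so that $p<s'\le2$. Call an operator $S$ on $L^1\cap L^p$ \emph{admissible} if $f\mapsto Sf(x)$ is a seminorm bounded by $\|f\|_1$ for every $x$, each $Sf$ is lower semicontinuous, and $S$ is bounded from $L^p$ to $L^q(\mu)$. By \eqref{e:res} and Fatou's lemma, $S_0f=|\hat f|$ is admissible. For $1\le k\le d$ put
\[
(V_kS)f(x)=\sup_{\mathcal I}\Bigl(\sum_{I\in\mathcal I}S(f\one_{\{\xi_k\in I\}})(x)^{s'}\Bigr)^{1/s'},
\]
where $\mathcal I$ runs over finite families of disjoint intervals. The next lemma is the variational form \cite[Appendix~B]{OSTTW} of the Christ--Kiselev lemma~\cite{CK}. We will apply it once in each coordinate, as suggested in \cite{BK} for maximal truncations.

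\begin{lemma}\label{l:ck}
If $S$ is admissible, then so is $V_kS$, and $\|V_kS\|\lesssim\|S\|$.
\end{lemma}

\begin{proof}
Only the norm bound needs proof. Let $\|f\|_p=1$ and $m(a)=\int_{\xi_k\le a}|f|^p$. For a dyadic interval $\Delta\subseteq[0,1)$ let $f_\Delta=f\one_{\{m(\xi_k)\in\Delta\}}$, so that $\|f_\Delta\|_p^p=|\Delta|$. The interiors of the intervals $m(I)$, $I\in\mathcal I$, are disjoint. Each is a disjoint union of dyadic intervals, at most two of each length, and $f\one_{\{\xi_k\in I\}}$ is the sum in $L^1$ of the corresponding $f_\Delta$. With $v=\min(q,s')>p$, Minkowski's inequality gives
\[
(V_kS)f\le2\sum_{n\ge0}\Bigl(\sum_{|\Delta|=2^{-n}}(Sf_\Delta)^v\Bigr)^{1/v}.
\]
The $n$th term has $L^q(\mu)$ norm at most $2^{n/v-n/p}\|S\|$, and these bounds are summable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:max}]
Let $V=V_1\cdots V_dS_0$, $f\in L^1\cap L^p$ and $R>0$. For $n\in\Z^d$ and $\tau\in[0,R)^d$, let $f_{n,\tau}$ be the restriction of $f$ to $\prod_k[Rn_k+\tau_k,Rn_k+R)$. By the definition of $V$,
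\begin{equation}\label{e:grid}
\Bigl(\sum_{n\in\Z^d}|\widehat{f_{n,\tau}}(x)|^{s'}\Bigr)^{1/s'}\le Vf(x).
\end{equation}
Let $\nu=\delta_0+d\tau/R$ on $[0,R)$. Put $a(0,y)=1$ and $a(\tau,y)=-2\pi iRy\,e(-\tau y)$ for $\tau>0$. Then $e(-\theta y)=\int_{[0,\theta]}a(\tau,y)\,d\nu(\tau)$ for $\theta\in[0,R)$. Using this in each coordinate on each cube $Rn+[0,R)^d$, we obtain
\[
\hat f(x+y)=\int_{[0,R)^d}\prod_{k=1}^da(\tau_k,y_k)\sum_{n\in\Z^d}\widehat{f_{n,\tau}}(x)\,e(-Rn\cdot y)\,d\nu^{\otimes d}(\tau).
\]
On the cube $Y=[-\frac1{2R},\frac1{2R}]^d$ we have $|a(\tau_k,y_k)|\le\pi$, and the inner sum is a Fourier series. The inequalities of Minkowski and Hausdorff--Young and \eqref{e:grid} give
\[
\Bigl(\fint_Y|\hat f(x+y)|^s\,dy\Bigr)^{1/s}\le(2\pi)^d\,Vf(x).
\]
Thus $M_s\hat f\lesssim Vf$ everywhere, and Lemma~\ref{l:ck} proves the inequality on $L^1\cap L^p$. It extends to $L^p$ by Fatou's lemma, because $f_j\to f$ in $L^p$ implies $\hat f_j\to\hat f$ in $L^{p'}$. Lemma~\ref{l:leb} gives the last assertion.
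\end{proof}

\section{A capacity for even exponents}\label{s:even}

We start with an observation that is valid for all $p>1$. Suppose that $\mu\ne0$ satisfies \eqref{e:res}. Testing with bump functions shows that $q<\infty$ and that $\mu$ is finite on bounded sets. By H\"older's inequality and duality,
\begin{equation}\label{e:necessary}
\widehat{\mu|_B}\in L^{p'}\quad\text{for every bounded Borel set $B$.}
\end{equation}

Now let $p'=2n$. For $w\in L^p$ we have $\|\hat w\|_{2n}^n=\|w^{*n}\|_2$, by Young's inequality and Plancherel's theorem. Hence $|v|\le w$ implies $\|\hat v\|_{p'}\le\|\hat w\|_{p'}$, which is the majorant property. Choosing $v$ with $v\hat f=w|\hat f|$ gives
\begin{equation}\label{e:maj}
\int w|\hat f|\le\|\hat w\|_{p'}\|f\|_p\qquad\text{for $f,w\in L^p$, $w\ge0$.}
\end{equation}
The use of an iterated maximal function in the next proof is due to Vitturi~\cite{Vit} and Ramos~\cite{Ram1,Ram2}, who treated spheres.

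\begin{lemma}\label{l:evenmax}
If $\mu$ is a finite measure with $\hat\mu\in L^{p'}$, then $\int M\hat f\,d\mu\lesssim\|\hat\mu\|_{p'}\|f\|_p$ for all $f\in L^p$.
\end{lemma}

\begin{proof}
Let $t(x)>0$ be a Borel function with finitely many values, and put $w=\int|B(x,t(x))|^{-1}\one_{B(x,t(x))}\,d\mu(x)$. For $0\le g\in L^2$,
\[
\int g\,w^{*n}\le\int M^ng\,d\mu^{*n}\lesssim\|g\|_2\|\hat\mu\|_{2n}^n,
\]
where $M^n$ is the $n$th iterate of $M$. Hence $\|\hat w\|_{p'}\lesssim\|\hat\mu\|_{p'}$, and \eqref{e:maj} bounds $\int\fint_{B(x,t(x))}|\hat f|\,d\mu(x)$ as required. Let $t(x)$ be the best radius in a finite set of rationals and apply monotone convergence.
\end{proof}

Let $X$ be the space of real-valued functions $g=\hat f$ with $f\in L^p$, normed by $\|g\|_X=\|f\|_p$. It is a reflexive real Banach space that embeds continuously in $L^{p'}$. Inequalities between its elements are understood almost everywhere.

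\begin{lemma}\label{l:dual}
Let $0\le v\in L^{p'}$ and suppose that $\int vw\le c\|\hat w\|_{p'}$ whenever $0\le w\in L^p$. Then there is a $g\in X$ with $g\ge v$ and $\|g\|_X\le c$.
\end{lemma}

\begin{proof}
The set $\{g-u:\|g\|_X\le c,\ 0\le u\in L^{p'}\}$ is convex. It is closed in $L^{p'}$, because balls of $X$ are weakly compact. If it does not contain $v$, then a real $w\in L^p$ strictly separates $v$ from it. Necessarily $w\ge0$, and $\int vw>\sup_{\|f\|_p\le c}\int w\Re\hat f=c\|\hat w\|_{p'}$, a contradiction.
\end{proof}

Together with \eqref{e:maj}, this gives the classical dual majorant property: for each $g\in X$ there is a $g^+\in X$ with $g^+\ge|g|$ and $\|g^+\|_X\le\|g\|_X$. For any $E\subseteq\R^d$ define
\[
P(E)=\{g\in X: g\ge\one_U\text{ for some open }U\supseteq E\},\qquad\capa(E)=\inf_{g\in P(E)}\|g\|_X.
\]

\begin{lemma}\label{l:cap}
If $E$ is a Borel set with $\capa(E)>0$, then some compact subset of $E$ carries a probability measure $\mu$ with $\hat\mu\in L^{p'}$.
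\end{lemma}

\begin{proof}
We use Choquet's theorem \cite[Theorem~30.13]{Kec}: if a set function is monotone, finite and outer regular on compact sets, and continuous along increasing sequences of arbitrary sets, then its value on a Borel set is the supremum of its values on compact subsets.

Only the last hypothesis is not immediate for $\capa$. Let $E_1\subseteq E_2\subseteq\cdots$ with $c=\lim_j\capa(E_j)<\infty$, and let $\epsilon>0$. The sets $\overline{P(E_j)}\cap\{\|g\|_X\le c+\epsilon\}$ are nonempty, weakly compact and decreasing, so they have a common element $g$. Choose $g_j\in P(E_j)$ with $\|g-g_j\|_X\le2^{-j}\epsilon$. The function $g+\sum_j(g-g_j)^+$ dominates every $g_j$ and so lies in $P(\bigcup_jE_j)$. Its norm is at most $c+2\epsilon$, as required.

Hence there is a compact $E'\subseteq E$ with $\capa(E')>c'>0$. Let $U_j$ be its open $1/j$-neighborhood. By Lemma~\ref{l:dual} there are $w_j\ge0$ with $\int_{U_j}w_j>c'\|\hat w_j\|_{p'}$. By the majorant property we may assume that $w_j$ vanishes outside $U_j$, and we normalize it to have integral $1$. A weak limit point of the measures $w_j\,dx$ is a probability measure $\mu$ on $E'$, and $\|\hat\mu\|_{p'}\le1/c'$ by Fatou's lemma.
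\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:fixed}(a)]
Suppose that $\mu(E)>0$ for some finite $\mu$ with $\hat\mu\in L^{p'}$. By Lemmas~\ref{l:evenmax} and~\ref{l:leb}, both $(\mathrm R_p)$ and $(\mathrm L_p)$ fail.

Suppose that there is no such measure. Then $(\mathrm R_p)$ holds by \eqref{e:necessary}. By Lemma~\ref{l:cap} there are $g_j\in P(E)$ with $\|g_j\|_X\le2^{-j}$. Their sum lies in $X$ and, for each $j$, is at least $j$ in a neighborhood of $E$. This proves $(\mathrm L_p)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:all}]
If (iii) fails, then $E$ carries a probability measure $\mu$ with $\hat\mu\in L^{2n}$ for some $n$, since $\hat\mu$ is bounded. Thus (i) and (ii) fail by Theorem~\ref{t:fixed}(a).

Assume (iii). Then (ii) follows from \eqref{e:necessary}. Let $p_j=2j/(2j-1)$, and let $0\le\phi_j\in C_c^\infty$ be equal to $1$ near $E$ and supported within distance $1/j$ of $E$. By Lemma~\ref{l:cap} with exponent $p_j$, the set $P(E)$ contains functions $g$ of arbitrarily small norm. As $E$ is compact, we can make $g$ smooth by mollification. Define $f_j\in\mathcal S$ by $\hat f_j=\phi_jg$. If the norm of $g$ is small enough, then Young's inequality gives $\|f_j\|_p\le2^{-j}$ for all $p\in[p_j,\infty]$. Therefore $f=\sum_jf_j$ lies in $L^p$ for every $p>1$. The series $\hat f=\sum_j\hat f_j$ is locally finite outside $E$, its terms are nonnegative, and each is at least $1$ near $E$. This proves (i) and the final assertion.
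\end{proof}

\section{A tree of measures for the other exponents}\label{s:tree}

In this section and the next, $p\in(1,2)$ is fixed, $r=p'$ is not an even integer, and $\vartheta=1-p/2$. We work on compact abelian groups and denote every normalized Haar measure by $\lambda$. For a trigonometric polynomial $F=\sum_\gamma f(\gamma)\gamma$ let $\|F\|_A=\|f\|_{\ell^p}$. For a probability measure $\mu$ let $K(\mu)$ be the best constant in
\[
\|F\|_{L^p(\mu)}\le K(\mu)\|F\|_A.
\]
We call a polynomial on $G\times\T^n$ \emph{ordered} if it has the form $F=\sum_{s=1}^nh_s(x)e(y_s)$, and we then put
\[
F^*(x,y)=\max_{s_1\le s_2}\Bigl|\sum_{s=s_1}^{s_2}h_s(x)e(y_s)\Bigr|.
\]

\begin{proposition}\label{p:tree}
There is an integer $N$ with the following property. For each integer $L\ge1$ there are a group $\Z_N^m\times\T^n$, and a probability measure $\mu$ and an ordered polynomial $F$ on it, such that
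\[
K(\mu)\lesssim1,\qquad\|F\|_A^p\le2L,\qquad\mu\{F^*\ge L/8\}\ge1/16.
\]
\end{proposition}

\subsection{Polynomials on products}

For a complex measure $\omega$ let $[\omega]$ be the best constant in $|\int F_1\overline{F_2}\,d\omega|\le[\omega]\|F_1\|_A\|F_2\|_A$. Then $[\lambda]=1$ and $[\overline\omega]=[\omega]$, and $|\omega|\le\nu$ implies $[\omega]\le[\nu]$. The number $[\omega]$ is the norm of convolution with $\hat\omega$ from $\ell^p$ to $\ell^r$. Since $p\le r$, Minkowski's inequality gives
\begin{equation}\label{e:tensor}
[\omega_1\otimes\omega_2]\le[\omega_1][\omega_2].
\end{equation}

If $\|F\|_A=1$ and $\eta>0$, we write $F=F^\sharp+F^\flat$, where $F^\sharp$ consists of the terms with coefficients of modulus greater than $\eta$. Then
\begin{equation}\label{e:split}
F^\sharp\text{ has at most $\eta^{-p}$ terms}\qquad\text{and}\qquad\|F^\flat\|_{L^2(\lambda)}\le\eta^\vartheta.
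\end{equation}
If $g$ is a finitely supported sequence, let $g^\circ$ be obtained from it by deleting one entry of largest modulus. Then
\begin{equation}\label{e:top}
\|g\|_2^p+\vartheta\|g^\circ\|_p^p\le\|g\|_p^p.
\end{equation}
Indeed, if $\|g\|_p=1$ and $a=\|g\|_\infty^p$, then $\|g\|_2^p\le a^\vartheta\le1-\vartheta(1-a)$.

\begin{lemma}\label{l:lines}
Let $F$ be a polynomial on $G\times Z_1\times\dots\times Z_b$. There are decompositions $F=P_i+Q_i$, $1\le i\le b$, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item If $\nu$ is the product of any probability measure on $Z_i$ with Haar measure on all other factors, then $\|P_i\|_{L^2(\nu)}\le\|F\|_{L^2(\lambda)}$.
\item If $q_i(\gamma,\gamma_1,\dots,\gamma_b)$ are the coefficients of $Q_i$ and
\[
a_i^p=\sum_{\gamma,\gamma_i}\Bigl(\sum_{(\gamma_j)_{j\ne i}}|q_i|^2\Bigr)^{p/2},
\]
then $\sum_ia_i^p\le\vartheta^{-1}\|F\|_A^p$.
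\end{enumerate}
\end{lemma}

\begin{proof}
Fix $i$. For each $(\gamma,\gamma_{i+1},\dots,\gamma_b)$ consider the sequence
\[
g(\gamma_i)=\Bigl(\sum_{\gamma_1,\dots,\gamma_{i-1}}|f(\gamma,\gamma_1,\dots,\gamma_b)|^2\Bigr)^{1/2}.
\]
Choose a $\gamma_i$ that maximizes $g$. Put the terms with this $\gamma_i$ into $P_i$ and the others into $Q_i$. Any two frequencies of $P_i$ differ in some component other than $\gamma_i$, so they are orthogonal in $L^2(\nu)$. This gives (i).

Let $\Sigma_i=\sum_{\gamma,\gamma_{i+1},\dots,\gamma_b}(\sum_{\gamma_1,\dots,\gamma_i}|f|^2)^{p/2}$. Summing over $(\gamma,\gamma_{i+1},\dots,\gamma_b)$, we have $\Sigma_{i-1}=\sum\|g\|_p^p$, $\Sigma_i=\sum\|g\|_2^p$ and $a_i^p\le\sum\|g^\circ\|_p^p$. Thus \eqref{e:top} gives $\vartheta a_i^p\le\Sigma_{i-1}-\Sigma_i$. Since $\Sigma_0=\|F\|_A^p$, (ii) follows.
\end{proof}

\subsection{The building block}

The assumption on $r$ is used only in the next lemma.

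\begin{lemma}\label{l:block}
There is an integer $N$ such that for each $\delta>0$ there are a number $K\ge1/\delta$, a power $H$ of $\Z_N$, and a probability measure $\sigma$ and a function $u$ on $H$ with
\[
|u|=1\ \text{$\sigma$-a.e.},\qquad\|u\|_A=1/K,\qquad[\sigma]\le K^2,\qquad[u\sigma]\le\delta K^2.
\]
\end{lemma}

\begin{proof}
The Fourier coefficients of $|\cos\pi\alpha|^r$ are
\[
c_n=c_{-n}=\frac{2^{-r}\Gamma(r+1)}{\Gamma(1+\frac r2+n)\Gamma(1+\frac r2-n)}=(-1)^n(C_r+o(1))\,n^{-r-1}\qquad(n\to\infty),
\]
where, by the reflection formula, $C_r=-\pi^{-1}2^{-r}\Gamma(r+1)\sin(\pi r/2)\ne0$. Since $\sum_{n\ge2}n^{-3}<1/4$, we can fix a large $N\ge3$ of suitable parity such that $c_N<0$ and $\sum_{n\ge2}|c_{nN}|<|c_N|/4$.

Let $\sigma_0=\frac12(\delta_0+\delta_1)$ on $\Z_N$, and let $K_0=[\sigma_0]^{1/2}$ be the best constant in $\|F\|_{L^2(\sigma_0)}\le K_0\|F\|_A$. By duality, $K_0^r$ is the maximum over $\|g\|_{L^2(\sigma_0)}=1$ of
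\begin{equation}\label{e:twopoint}
\sum_{j\in\Z_N}\Bigl|\frac{g(0)+g(1)e(j/N)}2\Bigr|^r=\sum_{j\in\Z_N}\Bigl(\frac{1+\rho\cos2\pi(\alpha+j/N)}2\Bigr)^{r/2}.
\end{equation}
Here $g(1)\overline{g(0)}=\rho\,e(\alpha)$, and all $\rho\in[-1,1]$ and $\alpha\in\T$ occur. The right-hand side is strictly convex in $\rho$, so at a maximum we may take $\rho=1$. It then equals
\[
N\sum_{n\in\Z}c_{nN}e(nN\alpha)=Nc_0-2N|c_N|\bigl(\cos(2\pi N\alpha)+\mathcal E(\alpha)\bigr),\qquad|\mathcal E|<\tfrac14.
\]
Comparison with $\alpha=1/(2N)$ shows that $\cos(2\pi N\alpha)<-1/2$ at every maximum.

Call $F\ne0$ extremal if $\|F\|_{L^2(\sigma_0)}=K_0\|F\|_A$. In that case a multiple of $\overline F$ maximizes \eqref{e:twopoint}. Hence $|F(0)|=|F(1)|\ne0$, and $(F(1)/F(0))^N$ lies in the arc $\{|z|=1,\ \Re z<-1/2\}$. No product of two points of this arc lies in the arc.

Fix an extremal $u_0$ with $|u_0(0)|=1$, so that $\|u_0\|_A=1/K_0$. Suppose that $[u_0\sigma_0]=K_0^2$. By compactness and the case of equality in the Cauchy--Schwarz inequality, there are then extremal $F_1,F_2$ with $F_2=u_0F_1$ on $\{0,1\}$. This contradicts the property of the arc. So $[u_0\sigma_0]<K_0^2$. Taking $g=1$ in \eqref{e:twopoint} shows that $K_0>1$. By \eqref{e:tensor}, the choice $\sigma=\sigma_0^{\otimes k}$, $u=u_0^{\otimes k}$, $K=K_0^k$ works for large $k$.
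\end{proof}

\subsection{Proof of Proposition~\ref{p:tree}}

We will choose $\delta_k\le8^{-k}$ successively for $k=1,\dots,L$. Let $K_k,H_k,\sigma_k,u_k$ be given by Lemma~\ref{l:block} with $\delta=\delta_k$, and let $b_k$ be the even integer in $[K_k^p,K_k^p+2)$. The \emph{nodes of depth $k$} are the elements of $T_k=\prod_{j\le k}\{1,\dots,b_j\}$, and $T_0$ consists of the root. Note that
\begin{equation}\label{e:count}
(K_1\cdots K_k)^p\le|T_k|\le2(K_1\cdots K_k)^p.
\end{equation}
For $t\in T_k$ let $t_j$ be its initial segment of length $j$, so that $t_k=t$. For $k\ge1$, put $\varsigma(t)=-1$ if the last entry of $t$ is at most $b_k/2$, and $\varsigma(t)=1$ otherwise.

Each node $t$ of depth $k\ge1$ carries its own variables $(x_t,y_t)\in Z_t=H_k\times\T$. The root carries only a variable $y_t\in\T$. Let $G_k$ be the product of these groups over all nodes of depth at most $k$. For $t\in T_k$, let $\sigma_t$ be the product measure on $G_k$ under which $x_{t_j}$ has law $\sigma_j$ for $1\le j\le k$ and all other variables are Haar distributed. Define
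\[
D_t=e(y_t)\prod_{j=1}^ku_j(x_{t_j}),\qquad\mu_t=\prod_{j=0}^{k-1}\bigl(1+\varsigma(t_{j+1})\Re D_{t_j}\bigr)\,\sigma_t.
\]
We have $|D_{t_j}|=1$ $\sigma_t$-almost everywhere. Integrating in the $y$ variables first shows that $\mu_t$ is a probability measure and that
\begin{equation}\label{e:mean}
\int\Re D_{t_j}\,d\mu_t=\varsigma(t_{j+1})/2\qquad(0\le j<k).
\end{equation}
We will take $\mu=\avg_{t\in T_L}\mu_t$, where $\avg$ denotes the arithmetic mean.

\subsubsection*{Step 1: a single path}
We claim that
\begin{equation}\label{e:path}
[\mu_t]\le4(K_1\cdots K_k)^2\qquad(t\in T_k).
\end{equation}
Bound the factor with $j=0$ by $2$, and expand the others using $\Re D=(D+\overline D)/2$. Apart from the term $1$, group the terms by the largest $j$ for which $D_{t_j}$ or its conjugate occurs. The moduli of the coefficients in the $j$th group sum to $2^{j-1}$. Each term in it is a tensor product of unimodular functions whose factor in $x_{t_j}$ is $u_j$ or $\overline{u_j}$. By \eqref{e:tensor} and Lemma~\ref{l:block},
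\[
[\mu_t]\le2\Bigl(1+\sum_{j\ge1}2^{j-1}\delta_j\Bigr)(K_1\cdots K_k)^2,
\]
which gives \eqref{e:path}.

\subsubsection*{Step 2: the average over paths}
Let $A_k=4/\vartheta+1-2^{-k}$. We choose the $\delta_k$ so that
\begin{equation}\label{e:avg}
\avg_{t\in T_k}\|F\|_{L^2(\mu_t)}^p\le A_k\|F\|_A^p
\end{equation}
for all polynomials $F$ on $G_k$. For $k=L$ this gives $K(\mu)^p\le4/\vartheta+1$.

The case $k=0$ is clear. Suppose that $\delta_1,\dots,\delta_{k-1}$ are fixed and that \eqref{e:avg} holds for $k-1$. For $t\in T_k$, the measure $\mu_t$ is the product of
\[
\nu_t=\bigl(1+\varsigma(t)\Re D_{t_{k-1}}\bigr)\mu_{t_{k-1}}\quad\text{on }G_{k-1},
\]
of $\sigma_k\otimes\lambda$ on $Z_t$, and of Haar measure on the other $Z_{t'}$, $t'\in T_k$. We have $\nu_t\le C_0\lambda$ with $C_0$ independent of $\delta_k$.

Let $\|F\|_A=1$ and $\eta>0$. Split $F=F^\sharp+F^\flat$ as in \eqref{e:split}, and apply Lemma~\ref{l:lines} to $F^\flat$ on $G_{k-1}\times\prod_{t\in T_k}Z_t$. This gives $F=F^\sharp+P_t+Q_t$ and numbers $a_t$, with
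\begin{equation}\label{e:P}
\|P_t\|_{L^2(\mu_t)}\le C_0^{1/2}\eta^\vartheta.
\end{equation}
Below, $o(1)$ refers to $\delta_k\to0$ with $\eta$ fixed, and is uniform in $F$.

Parseval's identity in the other $Z_{t'}$, followed by \eqref{e:path} and Minkowski's inequality, gives $\|Q_t\|_{L^2(\mu_t)}\le2K_1\cdots K_k\,a_t$. By \eqref{e:count},
\begin{equation}\label{e:Q}
\avg_t\|Q_t\|_{L^2(\mu_t)}^p\le4\sum_ta_t^p\le A_{k-1}\|F^\flat\|_A^p.
\end{equation}

Call $t$ exceptional if two frequencies of $F^\sharp$ differ on $Z_t$ but on no other $Z_{t'}$, $t'\in T_k$. There are at most $\eta^{-2p}$ exceptional nodes. They contribute $o(1)$ to $\avg_t\|F^\sharp\|_{L^2(\mu_t)}^p$, since $|F^\sharp|\le\eta^{-p}$ and $|T_k|\ge1/\delta_k$. For all other $t$, expanding the square shows that $\|F^\sharp\|_{L^2(\mu_t)}=\|F^\sharp\|_{L^2(\nu_t\otimes\lambda)}$. The signs $\varsigma(t)$ cancel among siblings, so the mean of $\nu_t$ over the children of $v\in T_{k-1}$ is $\mu_v$. By the concavity of $a\mapsto a^{p/2}$,
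\begin{equation}\label{e:sharp}
\avg_t\|F^\sharp\|_{L^2(\mu_t)}^p\le\avg_{v\in T_{k-1}}\|F^\sharp\|_{L^2(\mu_v\otimes\lambda)}^p+o(1)\le A_{k-1}\|F^\sharp\|_A^p+o(1).
\end{equation}
The last step uses Parseval's identity in the new variables, the subadditivity of $a\mapsto a^{p/2}$, and the induction hypothesis.

It remains to show that $Q_t$ and $F^\sharp$ are almost orthogonal. Let $\chi$ be a character of $G_k$. Only the terms of $Q_t$ that agree with $\chi$ on all the other $Z_{t'}$ contribute to $\int Q_t\overline\chi\,d\mu_t$. Their sum $Q$ satisfies $\|Q\|_A\le a_t$. With $u=u_k(x_t)$, Lemma~\ref{l:block} and \eqref{e:tensor} give
\[
\Bigl|\int Q_t\overline\chi\,d\mu_t\Bigr|=\Bigl|\int Q\,\overline{\chi u}\;u\,d\mu_t\Bigr|\le[u\mu_t]\,a_t\,K_k^{-1}\le C_0\delta_kK_ka_t.
\]
We sum over the at most $\eta^{-p}$ terms of $F^\sharp$. Since $\avg_t(K_ka_t)^p\le1/\vartheta$, we obtain
\begin{equation}\label{e:cross}
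\avg_t\Bigl|2\int Q_t\overline{F^\sharp}\,d\mu_t\Bigr|^{p/2}=o(1).
\end{equation}

As $\|F^\sharp\|_A^p+\|F^\flat\|_A^p=1$, the estimates \eqref{e:Q}, \eqref{e:sharp} and \eqref{e:cross} show that $\avg_t\|F^\sharp+Q_t\|_{L^2(\mu_t)}^p\le A_{k-1}+o(1)$. With \eqref{e:P} this gives
\[
\Bigl(\avg_t\|F\|_{L^2(\mu_t)}^p\Bigr)^{1/p}\le(A_{k-1}+o(1))^{1/p}+C_0^{1/2}\eta^\vartheta.
\]
Choosing first $\eta$ and then $\delta_k$ small enough proves \eqref{e:avg}.

\subsubsection*{Step 3: large partial sums}
Let $F=\sum_{k<L}\sum_{t\in T_k}D_t$. The $D_t$ have disjoint spectra, so $\|F\|_A^p\le2L$ by \eqref{e:count}. List the nodes recursively: first the subtrees of the children of sign $-1$, then the node itself, then the subtrees of the children of sign $1$. With the variables $y_t$ in this order, $F$ is an ordered polynomial.

For $t\in T_L$, the sum of the terms of $F$ that precede $t$ is $S_1+S_2$, where
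\[
S_1=\sum_{j<L,\ \varsigma(t_{j+1})=1}D_{t_j}
\]
and $S_2$ involves only nodes that are not ancestors of $t$. Choose $t$ uniformly at random, and then a point according to $\mu_t$. We have $|S_1|\le L$, and $\Re S_1$ has expectation $L/4$ by \eqref{e:mean}. Hence $\Re S_1\ge L/8$ with probability at least $1/8$. Adding $1/2$ to $y_v$ for every node $v$ that is not an ancestor of $t$ preserves $\mu_t$ and $S_1$, and changes the sign of $S_2$. Therefore $\Re(S_1+S_2)\ge L/8$ with probability at least $1/16$. This completes the proof of Proposition~\ref{p:tree}.

\section{Proof of Theorem~\ref{t:fixed}(b)}\label{s:transfer}

We move Proposition~\ref{p:tree} to $\R^d$ in five steps. The constant $K(\mu)$ is translation invariant and lower semicontinuous under weak convergence, and it does not increase under convolution with probability measures. Moreover, if a measure $\mu$ on a product of two groups has first marginal $\kappa$ and conditional measures $\nu_x$, then
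\begin{equation}\label{e:skew}
K(\mu)\le K(\kappa)\sup_xK(\nu_x).
\end{equation}
To see this, write $F=\sum_\gamma F_\gamma(x)\gamma(y)$ and integrate the inequality $\int|F|^p\,d\nu_x\le K(\nu_x)^p\sum_\gamma|F_\gamma(x)|^p$ with respect to $\kappa$.

\subsection{From finite groups to tori}

We show that for each $\epsilon\in(0,1)$ there are a probability measure $\mu$ and an ordered polynomial $F$ on a torus such that
\begin{equation}\label{e:torus}
K(\mu)\|F\|_A\le\epsilon^2\qquad\text{and}\qquad\mu\{F^*>1\}\ge1/320.
\end{equation}
Take $\mu_0$ and $F_0$ from Proposition~\ref{p:tree}. Regard $\Z_N^m$ as a subgroup of $\T^m$, and extend $F_0$ using frequencies in $\{0,\dots,N-1\}^m$. Choose a small closed cube $\Lambda$ around $0$ such that $F_0^*(x,y)\ge L/8$ implies $F_0^*(x+z/N,y)>L/9$ for all $z\in\Lambda$. We also view $\Lambda$ as a subset of $\T^m$.

Let $k\in[1,\infty)$ be the infimum of $K(\kappa)^p$ over probability measures $\kappa$ on $\Lambda$, and fix $\kappa$ with $K(\kappa)^p\le2k$. The separation argument behind Maurey's factorization theorem~\cite{Mau} gives polynomials $w_1,\dots,w_l$ on $\T^m$ with
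\[
W:=\Bigl(\sum_j|w_j|^p\Bigr)^{1/p}\ge1\ \text{ on }\Lambda,\qquad\sum_j\|w_j\|_A^p\le2/k.
\]
Indeed, otherwise the convex hull of $\{|w|^p:\|w\|_A\le1\}$ misses the open convex set $\{\phi\in C(\Lambda):\phi>k/2\}$. A separating functional, once normalized, is a probability measure $\kappa'$ on $\Lambda$ with $K(\kappa')^p\le k/2$, which is impossible.

We combine the $w_j$ into one function by means of a Riesz product. On $\Lambda$ let $\alpha_j=w_j|w_j|^{p-2}W^{1-p}$, with $\alpha_j=0$ where $w_j=0$. Then $\sum_j|\alpha_j|^r=1$. For $z\in\Lambda$ and $\zeta\in\T^l$ put
\[
d\nu_z=\prod_j\bigl(1+\Re(\alpha_j(z)e(\zeta_j))\bigr)\,d\zeta,\qquad w(z,\zeta)=\sum_jw_j(z)e(\zeta_j).
\]
Under $\nu_z$, the function $w$ has mean $W/2$ and variance at most $\sum_j|w_j|^2\le W^2$. By the Cauchy--Schwarz inequality, $\nu_z\{|w|\ge1/4\}\ge1/20$. If a polynomial $P$ on $\T$ has coefficients $g$ with $\|g\|_p=1$, then \eqref{e:top} and Young's inequality for products give
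\[
\int|P|^2\bigl(1+\Re(\alpha e(\zeta))\bigr)\,d\zeta\le1-\vartheta\|g^\circ\|_p^p+2|\alpha|\|g^\circ\|_p\le1+C_p|\alpha|^r.
\]
By \eqref{e:skew} it follows that $K(\nu_z)\lesssim1$, uniformly in $z$ and $l$.

Let $(x,y)$ and $z$ be independent with laws $\mu_0$ and $\kappa$, and let $\zeta$ have conditional law $\nu_z$. Put $x'=x+z/N$, so that $Nx'=z$, and let $\mu$ be the law of $(x',\zeta,y)$. Every polynomial $P$ in $(x',y)$ can be written uniquely as
\[
P=\sum_{\gamma\in\{0,\dots,N-1\}^m}\sum_{\gamma'\in\Z^n}P_{\gamma,\gamma'}(Nx')\,e(\gamma\cdot x'+\gamma'\cdot y).
\]
Integrating first in $(x,y)$ gives
\[
\int|P|^p\,d\mu\le K(\mu_0)^p\sum_{\gamma,\gamma'}\int|P_{\gamma,\gamma'}|^p\,d\kappa\lesssim k\|P\|_A^p.
\]
Hence $K(\mu)^p\lesssim k$ by \eqref{e:skew}. The ordered polynomial $F=36L^{-1}w(Nx',\zeta)F_0(x',y)$ satisfies $\|F\|_A=36L^{-1}\|w\|_A\|F_0\|_A\lesssim L^{-1/r}k^{-1/p}$, and $F^*>1$ with probability at least $\frac1{16}\cdot\frac1{20}$. For large $L$ we obtain \eqref{e:torus}.

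\subsection{Normalization}

We next show that for each $\epsilon>0$ there are a continuous probability density $\rho$ and an ordered polynomial $F$ on a torus such that
\begin{equation}\label{e:normal}
K(\rho)\le1+\epsilon,\qquad\|F\|_A\le\epsilon,\qquad\rho\{F^*>1\}>1/400.
\end{equation}
Here densities are identified with measures.

Start from \eqref{e:torus} and take the product of $b=\lceil(K(\mu)/\epsilon)^p\rceil$ copies of the torus. Let $\mu_i$ be the product of $\mu$ on the $i$th copy with Haar measure on the others, and let $\mu'=\avg_i\mu_i$. Apply Lemma~\ref{l:lines}, with trivial $G$, to any polynomial of norm $1$. Then $\|P_i\|_{L^p(\mu_i)}\le1$, and integrating over the $i$th copy first shows that $\|Q_i\|_{L^p(\mu_i)}\le K(\mu)a_i$. Thus
\[
K(\mu')\le1+K(\mu)(\vartheta b)^{-1/p}\le1+\vartheta^{-1/p}\epsilon.
\]
Let $F'$ be the sum of the $b$ copies of $F$, ordered one copy after another. Then $\|F'\|_A=b^{1/p}\|F\|_A\le2\epsilon$, and the open set $\{F'^*>1\}$ has $\mu'$-measure at least $1/320$. Convolving $\mu'$ with a sufficiently concentrated continuous kernel and renaming $\epsilon$ gives \eqref{e:normal}.

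\subsection{From tori to the circle}

\begin{lemma}\label{l:lac}
Let $\rho$ be a continuous probability density on $\T^m$. For large integers $\beta$ let $\pi_\beta(x)=(x,\beta x,\dots,\beta^{m-1}x)$, and let $\rho_\beta$ be the probability density on $\T$ proportional to $\rho\circ\pi_\beta$. As $\beta\to\infty$, the image of $\rho_\beta$ under $\pi_\beta$ converges weakly to $\rho$, and $\limsup K(\rho_\beta)\le K(\rho)$.
\end{lemma}

\begin{proof}
Testing on characters shows that the image of $\lambda$ under $\pi_\beta$ converges weakly to Haar measure. This gives the first claim, and shows that the $\rho_\beta$ are uniformly bounded.

By \eqref{e:split}, it now suffices to prove $\limsup\|F_\beta\|_{L^p(\rho_\beta)}\le K(\rho)$ for polynomials $F_\beta=\sum_{j=1}^Jc_{\beta,j}e(\xi_{\beta,j}x)$ of norm at most $1$ with a fixed number $J$ of distinct frequencies. The Fourier transform of the law of $(\pi_\beta(x),\xi_{\beta,1}x,\dots,\xi_{\beta,J}x)$ under $\lambda$ is the indicator of a subgroup of $\Z^{m+J}$. Passing to a subsequence, we may assume that these indicators converge pointwise and that $c_{\beta,j}\to c_j$. The laws then converge weakly to the Haar measure of a closed subgroup $G\subseteq\T^{m+J}$. The projection $\pi\colon G\to\T^m$ is onto, and the last $J$ coordinates define distinct characters $\chi_j$ of $G$. Moreover,
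\[
\int|F_\beta|^p\rho_\beta\,d\lambda\to\int_G\Bigl|\sum_jc_j\chi_j\Bigr|^p\rho\circ\pi\,d\lambda.
\]
Group the $\chi_j$ according to their restrictions to $\ker\pi$. This gives $\sum_jc_j\chi_j=\sum_i\chi^{(i)}\cdot(P_i\circ\pi)$, where $\sum_i\|P_i\|_A^p\le1$ and the $\chi^{(i)}$ are orthonormal on every fiber of $\pi$. The limit is therefore at most $\int(\sum_i|P_i|^2)^{p/2}\rho\,d\lambda\le\sum_i\int|P_i|^p\rho\,d\lambda\le K(\rho)^p$.
\end{proof}

\subsection{Iteration}

We construct continuous probability densities $\rho^{(j)}$ on $\T$, starting with $\rho^{(0)}=1$. Given $\rho^{(j-1)}$, take $\rho$ and $F$ on $\T^m\times\T^n$ from \eqref{e:normal} with $\epsilon=2^{-j}$. Apply Lemma~\ref{l:lac} to $\rho^{(j-1)}\otimes\rho$ on $\T\times\T^m\times\T^n$. Let $\rho^{(j)}$ be the resulting density, $F^{(j)}=F\circ\pi_\beta$, and $U_j=\{F^*\circ\pi_\beta>1\}$, which is open. For large $\beta$, the lemma and \eqref{e:skew} give
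\[
K(\rho^{(j)})\le(1+2^{1-j})K(\rho^{(j-1)}),\qquad\rho^{(j)}(U_i)>1/400\quad(1\le i\le j).
\]
For large $\beta$, distinct frequencies of $F$ remain distinct, so $\|F^{(j)}\|_A\le2^{-j}$. Also, the $s$th term of $F^{(j)}$ has its frequencies in $[\frac12\beta^{m+s},2\beta^{m+s}]$.

List the terms of $F^{(1)},F^{(2)},\dots$ in order as $B_1,B_2,\dots$. If $\beta$ is taken large enough at each stage, then $B_l$ has its frequencies in $[\frac12R_l,2R_l]$, where $R_1\ge1$ and $R_{l+1}\ge10R_l$. The coefficients $a(n)$ of the series $\sum_lB_l$ lie in $\ell^p$.

Let $\mu$ be a weak limit point of the $\rho^{(j)}$. Then $K(\mu)<\infty$ and $\mu(\overline{U_j})\ge1/400$ for all $j$. So the set of points that lie in infinitely many $\overline{U_j}$ contains a compact set $E_1\subseteq[0,1)$ with $\mu(E_1)>0$. At every point of $E_1$, the series $\sum_lB_l$ violates the Cauchy criterion.

\subsection{Conclusion}

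Let $E=E_1\times[0,1]^{d-1}$, and let $\mu_E$ be the normalized product of $\mu|_{E_1}$ and Lebesgue measure. Viewed on $\T^d$, it has $K(\mu_E)<\infty$ by \eqref{e:skew}. For $f\in\mathcal S$ we have
\[
\hat f(x)=\int_{[0,1)^d}e(-\theta\cdot x)\sum_{n\in\Z^d}f(n+\theta)e(-n\cdot x)\,d\theta.
\]
The inequalities of Minkowski and H\"older give $\|\hat f\|_{L^p(\mu_E)}\le K(\mu_E)\|f\|_p$.

Choose $\phi\in C_c^\infty(B(0,1/2))$ such that $\hat\phi$ has no zeros in $[0,1]^d$, and let $f(\xi)=\sum_na(n)\phi(\xi_1+n,\xi_2,\dots,\xi_d)$. Then $f\in L^p\cap L^2$. Let $\psi\in\mathcal S$ satisfy $\hat\psi(\xi)=1$ for $|\xi|\le3$ and $\hat\psi(\xi)=0$ for $|\xi|\ge4$. By the separation of the frequencies,
\[
\bigl(\hat f*R_l^d\psi(R_l\,\cdot)\bigr)(x)=\hat\phi(x)\bigl(B_1(x_1)+\dots+B_l(x_1)\bigr).
\]
The left-hand side converges as $l\to\infty$ at every Lebesgue point of $\hat f$, whereas the right-hand side diverges at every point of $E$. This proves Theorem~\ref{t:fixed}(b).

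\section{Proofs of Corollaries~\ref{c:gauge} and~\ref{c:below}}\label{s:cor}

\begin{proof}[Proof of Corollary~\ref{c:gauge}]
Choose positive integers $n_j$ with $n_{j+1}\ge n_j+2$ such that $h(t)\ge4^jt^d$ for $t\le2^{-n_j}$. Let
\[
E=\Bigl\{\sum_{n\ge1}a_n2^{-n}:a_n\in\{0,1\},\ a_{n_j}=0\text{ for all }j\Bigr\}\times[0,1]^{d-1}.
\]
Let $\nu$ be the probability measure on $E$ under which the free digits and the other coordinates are independent and uniformly distributed. If $2^{-n_{j+1}}<\diam U\le2^{-n_j}$, then $\nu(U)\lesssim2^j(\diam U)^d\le2^{-j}h(\diam U)$. Thus every set of positive outer $\nu$-measure has infinite $\mathcal H^h$-measure, and $E$ is not $\sigma$-finite for $\mathcal H^h$.

We verify condition (iii) of Theorem~\ref{t:all} by Rajchman's classical argument for $H$-sets. Let $\psi\in C^\infty(\T)$ have mean zero and equal $1$ near $[0,1/2]$. Then $\psi_j(x)=\psi(2^{n_j-1}x_1)$ equals $1$ near $E$. For any probability measure $\mu$ on $E$ and every $j$,
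\[
1=\int\psi_j\,d\mu=\sum_{k\ne0}\hat\psi(k)\,\hat\mu(-k2^{n_j-1},0,\dots,0).
\]
So $\hat\mu$ does not tend to zero at infinity. Being uniformly continuous, it lies in no $L^r$ with $r<\infty$. Theorem~\ref{t:all} now gives an $f$ for which the non-Lebesgue set of $\hat f$ is $E$.
\end{proof}

\begin{remark}
The Fourier transform in Bilz's example is bounded, and this can be arranged in Corollary~\ref{c:gauge} as well. Let $\phi\in C_c^\infty$ satisfy $0\le\phi\le1$ and $\phi=1$ near $E$. The inverse Fourier transforms of $\phi\psi_j$ tend weakly to zero in $L^p$ for $1<p<\infty$, so suitable convex combinations of them are small in norm. Since $|E|=0$, we can therefore choose recursively $g_l\in C_c^\infty$ and $t_l\le2^{-l}$ with the following properties: $|g_l|\le\|\psi\|_\infty$ and $\|\check g_l\|_{1+1/l}\le2^{-l}$; $g_l=1$ on the $t_l$-neighborhood of $E$; and the support of $g_{l+1}$ lies in that neighborhood and has measure at most $2^{-l}t_l^d$. Then $g=\sum_l(-1)^lg_l$ is bounded and smooth outside $E$, and $\check g\in L^p$ for all $p\in(1,\infty]$. For $x\in E$, the averages of $g$ over $B(x,t_l)$ tend to $0$ along even $l$ and to $-1$ along odd $l$.
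\end{remark}

\begin{proof}[Proof of Corollary~\ref{c:below}]
There are a $p_0\in(p,2]$ and a nonzero finite measure $\mu$ on $E$ for which restriction extends to a bounded operator $L^{p_0}\to L^1(\mu)$. By Nikishin's theorem~\cite{Nik}, any such linear operator with $p_0\le2$ is of weak type $(p_0,p_0)$ after a set of arbitrarily small $\mu$-measure is removed. Marcinkiewicz interpolation with the $L^1\to L^\infty$ bound then gives \eqref{e:res} for a nonzero measure on $E$, with exponents $p$ and $q=p_0p'/p_0'>p$. Now apply Theorem~\ref{t:max}.
\end{proof}

\end{document}
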